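\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{pro}{Properties}
\newtheorem*{defi}{Definition}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}

\title{The parachute inequality without multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove, in full generality, V\'en\'ereau's extension (\cite{V}) of the
degree estimate of Shestakov and Umirbaev (\cite{SU}). The usual proof follows
a multiple root of an auxiliary polynomial through successive derivatives. Ours
uses only a first derivative and linear algebra. We consider the largest fall of
degree among polynomials of degree $k$ in one generator. From $k-1$ to $k$ it
grows by at most the parachute, and it does not grow at all unless $k$ is a
multiple of a certain field degree.
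\end{abstract}

\maketitle

Let $K$ be a field of characteristic $0$ and let
$f_1,\dots,f_m\in K[x_1,\dots,x_n]$ be algebraically independent, with total
degrees $d_1,\dots,d_m$. We single out the last one and put $f=f_m$, $d=d_m$ and
$A=K[f_1,\dots,f_{m-1}]$. A nonzero $G\in A[f]$ has a unique expression
$G=g_kf^k+\dots+g_0$ with $g_j\in A$ and $g_k\neq0$. We write $k=\deg_fG$, we
call $g_kf^k$ the \emph{head} of $G$, and we set $G'=\sum jg_jf^{j-1}$. Without
a subscript, $\deg$ is the total degree in $x_1,\dots,x_n$.

The parachute below is that of \cite{V}, and (\ref{der}) restates a jacobian
estimate that goes back to \cite{SU}.

\begin{defi}
The \emph{parachute} of $f_1,\dots,f_m$ is
$$
  \nabla=d_1+\dots+d_m-m-\max\deg M,
$$
where $M$ runs over the $m\times m$ minors of the matrix
$(\partial f_i/\partial x_j)$.\footnote{Some minor is nonzero, so $\nabla$ is an
integer. This is the classical jacobian criterion: in characteristic $0$ each
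derivation $\partial/\partial f_l$ of $K(f_1,\dots,f_m)$ extends to a derivation
$\delta_l$ of $K(x_1,\dots,x_n)$, and $(\delta_lx_j)_{j,l}$ is a right inverse
of our matrix.}
The \emph{fall} of a nonzero $G\in A[f]$ with head $g_kf^k$ is the integer
$$
  \phi(G)=\deg(g_kf^k)-\deg G .
$$
\end{defi}

\begin{pro}
For nonzero $a\in A$, nonzero $G,H\in A[f]$ and $r\geq0$,
\begin{equation}\label{add}
  \phi(af^r)=0\quad\text{and}\quad\phi(GH)=\phi(G)+\phi(H).
\end{equation}
If $\deg_fG\geq1$, then
\begin{equation}\label{der}
  \phi(G)\leq\phi(G')+\nabla .
\end{equation}
\end{pro}

\begin{proof}
We have (\ref{add}) because $af^r$ is its own head and heads multiply. For
(\ref{der}), take a minor $M$ of largest degree and replace $f$ by $G$ in its
last row. By the chain rule the new determinant is $G'M$. Bounding its degree
row by row gives
$$
  \deg G'+\deg M\leq d_1+\dots+d_{m-1}+\deg G-m,
$$
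that is, $\deg G\geq\deg G'+d-\nabla$. This is (\ref{der}), since the head of
$G'$ is $kg_kf^{k-1}$.
\end{proof}

The theorem involves one more number. Write $\bar p$ for the \emph{leading term}
of $p\in K[x_1,\dots,x_n]$, its homogeneous component of highest degree, with
$\bar0=0$. Let $\gr(A)$ be the algebra generated by the $\bar a$, $a\in A$, and
put
$$
  F=\Frac(\gr(A)),\qquad s=s_m=[F(\bar f):F]\in\{1,2,\dots,\infty\}.
$$
Singling out $f_i$ instead of $f_m$ defines $s_i$ and $\deg_{f_i}$. If
$s=\infty$ we read $k/s$ as $0$, and the euclidean division $k=qs+r$ as $q=qs=0$
and $r=k$.

A product of leading terms is the leading term of the product, and a nonzero sum
of leading terms of equal degree is the leading term of the sum. Hence
\begin{equation}\label{lift}
  \text{each homogeneous component of an element of $\gr(A)$ is some $\bar a$,
  $a\in A$.}
\end{equation}

\begin{thm}[\cite{V}]
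For every nonzero $G\in K[f_1,\dots,f_m]$ and every $1\leq i\leq m$,
$$
  \deg G\geq d_i\cdot\deg_{f_i}G
  -\nabla\cdot\Big\lfloor\frac{\deg_{f_i}G}{s_i}\Big\rfloor .
$$
\end{thm}

\begin{proof}
Renumbering does not change $\nabla$, so we take $i=m$. Let $\phi_k$ be the
largest fall of a polynomial of degree $k$ in $f$. Falls are integers, so by
(\ref{der}) and induction on $k$ this maximum exists, and
\begin{equation}\label{step}
  \phi_0=0,\qquad \phi_k\leq\phi_{k-1}+\nabla\quad(k\geq1).
\end{equation}
No further differentiation is needed, because the sequence $(\phi_k)$ can only
move at the multiples of $s$.

\begin{lem}
If $k=qs+r$ with $0\leq r<s$, then $\phi_k=\phi_{qs}$.
\end{lem}

\begin{proof}
For every $q$ choose $Q_q$ of degree $qs$ in $f$ with fall $\phi_{qs}$, and put
$B_{qs+r}=f^rQ_q$ for $0\leq r<s$. Then $\deg_fB_j=j$ for all $j$, and
$\phi(B_{qs+r})=\phi_{qs}$ by (\ref{add}).

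\emph{The $\bar Q_q$ are linearly independent over $F(\bar f)$.} If $s=\infty$
there is only one of them. If $s<\infty$, suppose that some $\bar Q_q$ is a
combination of the earlier ones with coefficients in
$F(\bar f)=F+F\bar f+\dots+F\bar f^{s-1}$. Clearing denominators gives
$c\,\bar Q_q=\sum_{j<qs}c_j\bar B_j$ with $c,c_j\in\gr(A)$ and $c\neq0$. By
(\ref{lift}), the component of degree $\deg(c\,\bar Q_q)$ of this equality reads
$$
  \bar a\,\bar Q_q=\sum_{j<qs}\bar a_j\bar B_j\qquad(a,a_j\in A,\ a\neq0),
$$
with all nonzero terms of the same degree. So $aQ_q-\sum_{j<qs}a_jB_j$ has the
same head as $aQ_q$ and a smaller degree. Its fall exceeds
$\phi(aQ_q)=\phi_{qs}$, a contradiction.

The $\bar f^r$, $0\leq r<s$, are linearly independent over $F$, and therefore so
are the products $\bar f^r\bar Q_q$, that is, the $\bar B_j$. Now let
$\deg_fP=k$. Expanding $P$ over $\Frac(A)$ in the triangular family
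$B_0,\dots,B_k$ and clearing denominators, we get
$$
  bP=b_0B_0+\dots+b_kB_k\qquad(b,b_j\in A,\ b\neq0).
$$
By independence, leading terms on the right cannot cancel, so
$\deg(bP)\geq\deg(b_kB_k)$. As $bP$ and $b_kB_k$ have the same head, (\ref{add})
gives $\phi(P)\leq\phi(B_k)$. Hence $\phi_k=\phi(B_k)=\phi_{qs}$.
\end{proof}

Let $g_kf^k$ be the head of $G$. There are $\lfloor k/s\rfloor$ multiples of $s$
among $1,\dots,k$, so (\ref{step}) and the Lemma give
$\phi_k\leq\nabla\lfloor k/s\rfloor$. Thus
\[
  \deg G=\deg g_k+kd-\phi(G)\geq kd-\nabla\lfloor k/s\rfloor .\qedhere
\]
\end{proof}

The proofs in \cite{V}, in Kuroda \cite[Sections 2 and 3]{K1} and in Lamy
\cite[Section 2]{La} share the jacobian estimate with ours. They go on to attach
to $G$ an initial polynomial $h(X)\in\gr(A)[X]$, and show that forming $h$
commutes with repeated differentiation. The Theorem then comes from bounding the
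multiplicity of $\bar f$ as a root of $h$, using the separability of its minimal
polynomial. A recent version \cite[Section 2]{K2} reads this multiplicity off a
Taylor expansion. Those arguments are already short, and our saving lies in what
has to be set up. We need no $h$, no multiplicity, no higher derivative and no
appeal to separability or to the sign of $\nabla$; a single extremal choice
takes their place. We do not recover the finer bound in terms of the
multiplicity, which they also yield. For $m=2$ there is a further proof in
\cite{MY}.

The extremal choice is an old device. The $Q_q$ are analogues of Okutsu's
divisor polynomials (see \cite[Proposition 2.10]{GMN}), and the Lemma reflects
the divisibility of the degrees of Mac Lane's key polynomials \cite{Mac}. For
two generators, bases in which leading terms do not cancel are built by
successive reductions in \cite{Ri}, \cite{ML} and \cite{SU} itself. What we have
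not found elsewhere is the deduction above, in which no such reduction is
carried out and the shape of the $Q_q$ never matters.

The inequality of \cite{SU} follows as it does in \cite{V}.

\begin{cor}
Let $m=2$ and $\sigma=d_1/\gcd(d_1,d_2)$. If $G\in K[f_1,f_2]$ is nonzero and
$\deg_{f_2}G=q\sigma+r$ with $0\leq r<\sigma$, then
$$
  \deg G\geq q(\sigma d_2-\nabla)+rd_2 .
$$
\end{cor}

\begin{proof}
Here $\gr(A)=K[\bar f_1]$. A nonzero element of $K[\bar f_1]\bar f_2^{\,j}$ has
degree congruent to $jd_2$ modulo $d_1$, and these residues are distinct for
$0\leq j<\sigma$. So $s_2\geq\sigma$. Also $\nabla\geq0$, since every minor has
degree at most $d_1+d_2-2$. Now apply the Theorem.
\end{proof}

The applications to automorphisms in \cite{V} are derived from the statement of
the Theorem, so they carry over as well. Our proof also shows that the estimate
$\phi_k\leq\nabla\lfloor k/s\rfloor$ is an equality either for all $k\geq s$ or
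for none, according to whether $\phi_s=\nabla$ or not.

\begin{cor}
If $s<\infty$ and $k=qs+r$ with $q\geq1$ and $0\leq r<s$, then
$$
  q\phi_s\leq\phi_k\leq\phi_s+(q-1)\nabla .
$$
\end{cor}

\begin{proof}
The fall of $f^rQ_1^q$ is $q\phi_s$ by (\ref{add}). For the upper bound, use
(\ref{step}) and the Lemma starting from $\phi_s$.
\end{proof}

\end{document}
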